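\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Dislocation nodes in the Peierls-Nabarro model]{Existence, twisting and selection of dislocation nodes in the vectorial Peierls-Nabarro model}
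\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers of the fully coupled Peierls-Nabarro model, obtained from 3D elasticity by the Dirichlet to Neumann map. For every Poisson's ratio $\nu\in(-1,\frac12)$ and every nondegenerate misfit potential with a hexagonal lattice of wells, we construct a bounded entire minimizer in which three dislocations meet at a node. The line tension limit of the model has a full circle of minimizing nodes. We prove that for $\nu\neq0$ only the pure screw and pure edge members of this circle can occur at infinity, and that those of lower energy do occur. The reason is that a node twists: its orientation at distance $r$ from the center obeys an explicit ODE in the variable $\log\log r$, driven by the Peach-Koehler force. The results extend to a class of anisotropic crystals and other lattices. No symmetry of the potential and no maximum principle is used.
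\end{abstract}

\maketitle

\section{Introduction}
Dislocations are the line defects that carry plastic deformation in crystals. Each of them has a lattice vector attached to it, its Burgers vector. A dislocation cannot end inside a crystal, but it can branch: three lines whose Burgers vectors satisfy $b_1+b_2+b_3=0$ may meet at a point, called a \emph{node}. Nodes are the vertices of the networks observed in annealed metals and in twist boundaries \cite{HL}. The Peierls-Nabarro (PN) model resolves the cores of dislocations by joining two elastic half spaces along a slip plane through a misfit potential $W$. After the elastic field is eliminated, the in-plane displacement $u:\bR^2\to\bR^2$ solves a coupled nonlocal system of order one,
\begin{equation}\label{PN}
\cA u+\nabla W(u)=0\quad\text{in }\bR^2 .
\end{equation}

When $W$ depends on one component of $u$ only, \eqref{PN} reduces to a scalar equation. In this case \textsc{Dong and Gao} \cite{DG} proved that bounded stable solutions are straight dislocations for Poisson's ratio $\nu\in(-\frac12,\frac13)$, using the method of \textsc{Cinti, Serra and Valdinoci} \cite{CSV}; see \cite{GLL,GS} for higher dimensions and anisotropic media. For the half Laplacian such rigidity is due to \textsc{Cabr\'e and Sol\`a-Morales} \cite{CS} in 2D and to \textsc{Figalli and Serra} \cite{FS} in 3D, and a recent preprint \cite{dim8} reaches dimension seven for the Allen-Cahn nonlinearity. The characterization of solutions of the coupled system was left open in \cite{DG}. What is well understood for the coupled system is its leading order energy. Following \cite{ABS,KCO,GM}, \textsc{Conti, Garroni and M\"uller} \cite{CGM} proved that it $\Gamma$-converges to an anisotropic line tension energy. In that limit a node is in equilibrium when the three tensions add up to zero (Herring's condition), and such nodes come in one-parameter families.

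For the local Allen-Cahn system, entire triple junctions were constructed by \textsc{Bronsard, Gui and Schatzman} \cite{BGS} under symmetry, and by \textsc{Alikakos and Geng} \cite{AG} and \textsc{Sandier and Sternberg} \cite{SS} without it. \textsc{Geng} proved uniqueness of the blow-down and a classification theorem \cite{Geng1,Geng2}; see \cite{AFG,quad} for four phases. There every rotation of a solution is again a solution, so every orientation occurs. Fractional systems of order less than one were studied by \textsc{Gabard and Millot} \cite{GaMi}. For singular (Volterra) dislocations, the long-range forces at bends and nodes were computed by \textsc{Lothe} \cite{Lothe} and by \textsc{Indenbom and Dubnova} \cite{ID}.

We know of no earlier construction of an entire solution of \eqref{PN} with a single node. Our goal is to construct such solutions, and to decide which line tension equilibria can describe them at infinity. Consider isotropic elasticity and a hexagonal lattice of wells, as on a close-packed plane. Let $Y_\phi$ be the sharp node with angles of $120^\circ$ in which each arm makes the angle $\phi$ with its Burgers vector. Thus $Y_0$ consists of screw dislocations and $Y_{\pi/2}$ of edge dislocations. Every $Y_\phi$ minimizes the line tension energy. In Theorem \ref{thm-iso} we prove the following for all $\nu\in(-1,\frac12)$.
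\begin{enumerate}[(i)]
\item \emph{Existence.} There is a bounded entire minimizer with a node. It is asymptotic to the screw node if $\nu>0$ and to the edge node if $\nu<0$. In particular, the rigidity theorem of \cite{DG} fails for all of these periodic potentials.
\item \emph{Twisting.} A minimizer in a large ball $B_R$ that looks like $Y_{\phi_0}$ at scale $R$ looks like $Y_\phi$ at scale $R^\alpha$, $0<\alpha<1$, where
\begin{equation}\label{law}
\frac{|\sin\phi|^{1+\nu}}{|\cos\phi|^{1-2\nu}}=\alpha^{\nu}\,\frac{|\sin\phi_0|^{1+\nu}}{|\cos\phi_0|^{1-2\nu}} .
\end{equation}
This law does not depend on $W$.
\item \emph{Selection.} If $\nu\ne0$ and $Y_\phi$ is a blow-down of an entire minimizer, then it is the only blow-down, and $\sin2\phi=0$.
\end{enumerate}
Hence the $\Gamma$-limit alone does not determine the asymptotics of entire minimizers. Theorems \ref{thm-twist} and \ref{thm-select} give the corresponding results for general kernels and lattices. The questions that we leave open are listed in Remark \ref{rem-open}.

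The proof has two parts. First we show that closeness to a node passes from each scale to the next. This is a compactness iteration, as in the work on local junctions \cite{AFG,quad}. It uses the lower bound of \cite{CGM} and a calibration in the spirit of \textsc{Lawlor and Morgan} \cite{LM}. It gives no control of the orientation. For that we use conservation of the configurational stress, in the tradition of Hamiltonian identities \cite{Gui}. The force transmitted along an arm at distance $r$ has size $\log r$, and it changes by an amount of order one when $r$ is doubled. This change is carried through the regions between the arms, where it can be computed exactly. Comparing the two quantities gives the ODE.

In Section \ref{sec2} we set up the model and two basic energy estimates. Section \ref{sec3} deals with sharp nodes and the forces on their arms. The iteration is carried out in Section \ref{sec4}, and the main theorems are proved in Section \ref{sec5}. Two computations are postponed to Appendices \ref{appA} and \ref{appB}.

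\section{The coupled nonlocal system and its line tension energy}\label{sec2}
\subsection{Reduced system and assumptions}
We consider operators $\cA$ with a matrix kernel $K$ and symbol $A$,
\begin{equation}\label{op}
\cA u(x)=\mathrm{p.v.}\!\int_{\bR^2}K(x-y)\big(u(x)-u(y)\big)\ud y,\qquad A(k)=\frac\pi2\int_{S^1}|k\cdot e|K(e)\ud e .
\end{equation}
By \cite[Section 2.2]{DG}, the 3D Lam\'e system with the PN interface condition reduces to \eqref{PN}, up to constants absorbed in $W$, with
\begin{equation}\label{iso}
A(k)=|k|I+\frac{\nu}{1-\nu}\frac{k\otimes k}{|k|},\qquad K(z)=\frac{(1-2\nu)|z|^2I+3\nu\, z\otimes z}{2\pi(1-\nu)|z|^5}.
\end{equation}

Let $b_1,b_2$ be a basis of a lattice $\Lambda\subset\bR^2$ and let $b_3=-b_1-b_2$. Indices are taken modulo $3$. Fix $a_i\in\Lambda$ with $a_i-a_{i-1}=b_i$, and set
\[
\gamma_i(k):=b_i\cdot A(k)b_i,\qquad m_{ij}(k):=-b_i\cdot A(k)b_j\quad(i\ne j),\qquad\text{so that}\quad \gamma_i=\sum_{j\neq i}m_{ij}.
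\]
We assume throughout:
\begin{enumerate}
\item[(H1)] $K$ is smooth away from $0$, even, homogeneous of degree $-3$, symmetric and positive definite.
\item[(H2)] $m_{ij}(k)>0$ for $k\neq0$. This is Frank's rule.
\item[(H3)] $W\in C^2(\bR^2)$ has bounded Hessian, $W(a_i)=0$, and $W\geq c\dist^2(\cdot,\Lambda)$ for some $c>0$.
\end{enumerate}
Assumption (H3) holds for every $\Lambda$-periodic $C^2$ potential $W\geq0$ that vanishes exactly on $\Lambda$ and has positive definite Hessian there. It also allows three-well potentials.

In double integrals we write $z=x-y$, $[u]=u(x)-u(y)$ and $K(z;v)=v\cdot K(z)v$. For $\eps>0$ let $\tau=\log(1/\eps)$, and define the energy density
\[
\en_\eps(u)(x):=\frac14\int_{\bR^2}K(z;[u])\ud y+\frac1\eps W(u(x)).
\]
Let $X:=L^2(\bR^2,\omega\ud x;\bR^2)$ with $\omega=(1+|x|)^{-3}$. The norm $\|\cdot\|$ and distances between functions are those of $X$.

\begin{defn}
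A function $u\in X\cap H^{1/2}_{\rm loc}$ is an \emph{$\eps$-minimizer} in an open set $\Omega$ if $\int_{\bR^2}(\en_\eps(u+\psi)-\en_\eps(u))\geq0$ for all $\psi\in H^{1/2}$ with compact support in $\Omega$. A \emph{minimizer} is a $1$-minimizer, and it is \emph{entire} if $\Omega=\bR^2$. A \emph{blow-down} of $u$ is a limit in $X$ of $u(r_j\,\cdot)$ with $r_j\to\infty$.
\end{defn}

Entire minimizers are stable solutions of \eqref{PN}. Put $u_{x,r}:=u(x+r\,\cdot)$. If $u$ is a minimizer in $B_r(x)$, then $u_{x,r}$ is a $\frac1r$-minimizer in $B_1$. Translations and dilations are bounded on $X$, and a change of variables gives
\begin{equation}\label{tail}
\|f(\vartheta\,\cdot)\|^2\leq\vartheta^{-2}\int_{B_\rho}|f|^2+8\vartheta\rho^{-3}\|f\|^2\qquad\text{for }\vartheta,\rho\in(0,1].
\end{equation}
We fix a radial mollifier $\varrho$ supported in $B_1$, and put $\varrho_s=s^{-2}\varrho(\cdot/s)$.

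\subsection{Compactness and comparison}
Define a norm on $2\times2$ matrices by
\[
\Psi(M):=\min\Big\{\sum_i\gamma_i(k_i):\ M=\sum_ib_i\otimes k_i\Big\}.
\]
The decompositions of $b_1\otimes n$ are given by $(n+k,k,k)$ with $k\in\bR^2$. Since $\gamma_1$ is a norm and $\gamma_2+\gamma_3\geq\gamma_1$, we get $\Psi(b_1\otimes n)=\gamma_1(n)$. The same holds for the other indices. Every $b\in\Lambda$ has the form $pb_i-qb_j$ with $i\ne j$ and integers $p,q\geq0$. Hence, by (H2),
\begin{equation}\label{frank}
\Psi(b\otimes n)\leq p\gamma_i(n)+q\gamma_j(n)\leq b\cdot A(n)b .
\end{equation}

We use the following result of \cite[Theorem 1.1 and Remark 2.2]{CGM}, written in our normalization. Under (H1), on a bounded Lipschitz domain $U$ and for any $c>0$, the functionals
\[
\frac{2\pi}{\tau}\Big(\frac14\iint_{U\times U}K(z;[u])+\frac c\eps\int_U\dist^2(u,\Lambda)\Big)
\]
$\Gamma$-converge in $L^1(U)$. The limit is the lower semicontinuous envelope of $\int_{J_u}b\cdot A(n)b\ud\cH^1$ on $BV(U;\Lambda)$, where $b$ is the jump of $u$ and $n$ is the normal to the jump set $J_u$. The functional $\Psi(Du)(U)$ is lower semicontinuous, so by \eqref{frank} it lies below this envelope.

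\begin{lem}\label{lem-comp}
Let $\eps_j\to0$, and suppose that $\frac{2\pi}{\tau_j}\en_{\eps_j}(u_j)\wto\mu$ as Radon measures in a ball $B$. Suppose also that $u_j$ is bounded in $L^2$ on some ball contained in $B$. Then, along a subsequence, $u_j\to u$ in $L^1_{\rm loc}(B)$ with $u\in BV_{\rm loc}(B;\Lambda)$ and $\Psi(Du)\leq\mu$. Moreover $|u_j-u|^2\ud x\wto\lambda$, where $\lambda$ is concentrated on the atoms of $\mu$.
\end{lem}
\begin{proof}
Drop the index $j$. Let $\bar u$ be a nearest lattice point to $u$, let $D=|u-\bar u|^2$, and set
\[
\tilde u:=\frac4\tau\int_{\eps^{1/2}}^{\eps^{1/4}}\bar u*\varrho_s\,\frac{\ud s}{s}.
\]
On $B'\Subset B$ we have $\int D\leq C\eps\tau$, and hence $\int|\tilde u-u|^2\leq C\eps^{1/4}\tau$. Since $|b|\leq C|b|^2$ on $\Lambda$,
\[
|\nabla(\bar u*\varrho_s)|(x)\leq Cs^{-3}\int_{B_s(x)}\big(|[u]|^2+D(x)+D(y)\big)\ud y .
\]
Integrating in $s$, we obtain $|\nabla\tilde u|\leq C\tau^{-1}\en_\eps(u)$ up to an error that is $O(\eps^{1/2})$ in $L^1(B')$. This gives compactness, and $|Du|\leq C\mu$ for the limit. The bound $\Psi(Du)\leq\mu$ follows from the result of \cite{CGM} on balls whose boundary is $\mu$-null.

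For the last claim we argue as in concentration-compactness \cite{Lions}. The Sobolev inequality applied to $\chi(\tilde u_j-u)$ gives $(\int\chi^2\ud\lambda)^{1/2}\leq C\int|\chi|\ud\mu$ for $\chi\in C_c^\infty(B)$. Thus $\lambda(S)\leq C\mu(S)^2$ for Borel sets $S\Subset B$, and $\lambda$ is carried by the atoms of $\mu$.
\end{proof}

The next lemma compares a minimizer with a function that need not have the same boundary values. It is proved in Appendix \ref{appA}.

\begin{lem}\label{lem-glue}
Let $u$ be an $\eps$-minimizer in $\Omega$ with $\eps\leq\frac12$. Let $\chi\in C_c^\infty(\Omega;[0,1])$ and $g=\chi^2$. Let $v\in X\cap H^{1/2}_{\rm loc}(\Omega)$ and $f=v-u$. Then
\[
\int g\,\en_\eps(u)\leq\int g\,\en_\eps(v)+C\tau\int|\nabla g||f|^2+C_\chi\|f\|^2+C_\chi\|f\|\Big(\int g\,\big(\en_\eps(u)+\en_\eps(v)\big)\Big)^{1/2},
\]
where $C$ does not depend on $\chi$. In particular, the choice $v=a_1$ gives $\int g\,\en_\eps(u)\leq C_\chi\tau(1+\|u\|^2)$.
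\end{lem}

\section{Balanced nodes and the forces on their arms}\label{sec3}
\subsection{Balanced nodes}
Let $v^\perp$ be the rotation of $v$ by $\frac\pi2$, and put $t(\theta)=(\cos\theta,\sin\theta)$ and $n(\theta)=t(\theta)^\perp$. For a $1$-homogeneous function $m$ we write $m(\theta)$ for $m(n(\theta))$. Its \emph{tension vector} is
\[
\xi[m](\theta):=m(\theta)t(\theta)+m'(\theta)n(\theta)=-\nabla m(n(\theta))^\perp .
\]
Set $\xi_i=\xi[\gamma_i]$ and $\xi_{ij}=\xi[m_{ij}]$. By \eqref{op},
\begin{equation}\label{tension}
\xi_i'=q_in,\qquad q_i:=\gamma_i+\gamma_i''=2\pi K(t;b_i)>0 .
\end{equation}
So the norms $\gamma_i$ are uniformly convex.

\begin{defn}
Let $\theta_1,\theta_2,\theta_3$ and $\theta_4=\theta_1+2\pi$ satisfy $0<\theta_{i+1}-\theta_i<\pi$. The \emph{node} with these angles is the function equal to $a_i$ in the sector $S_i=\{\theta_i<\arg x<\theta_{i+1}\}$. It is \emph{balanced} if $\sum_i\xi_i(\theta_i)=0$.
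\end{defn}

For a given node we write $t_i=t(\theta_i)$, $n_i=n(\theta_i)$ and $c_i=\sin(\theta_{i+2}-\theta_{i+1})>0$. Then $\sum_ic_in_i=0$. The derivative of the node is $b_i\otimes n_i\,\cH^1$ on the arm $\bR_+t_i$. Our last assumption is:
\begin{enumerate}
\item[(H4)] There is a smooth family $\cC=\{Y_\phi\}_{\phi\in\bR}$ of balanced nodes with $\theta_1=\phi$ and $Y_{\phi+2\pi}=Y_\phi$.
\end{enumerate}
By \eqref{tension} and the implicit function theorem, every balanced node sufficiently close to $\cC$ belongs to $\cC$. For the same reason, (H1), (H2) and (H4) are stable under small smooth perturbations of $K$.

\begin{lem}\label{lem-examples}
Assumptions \textup{(H1)}, \textup{(H2)} and \textup{(H4)} hold in each of the following cases.
\begin{enumerate}[(i)]
\item $K$ is given by \eqref{iso} with $\nu\in(-1,\frac12)$, and $b_i=t(\frac{2\pi}3(i-1))$. Here $\theta_i=\phi+\frac{2\pi}3(i-1)$.
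\item $K$ is smooth, even, symmetric and homogeneous of degree $-3$, and $b_i\cdot K(z)b_j<0$ for $i\neq j$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The eigenvalues of $K$ are positive multiples of $1-2\nu$ and $1+\nu$. With $\kappa=\frac\nu{1-\nu}\in(-\frac12,1)$ we have $m_{ij}(n)=\frac12-\kappa(b_i\cdot n)(b_j\cdot n)$. This is positive because $(b_i\cdot n)(b_j\cdot n)\in[-\frac34,\frac14]$. The three tension vectors are rotations of each other by $\frac{2\pi}3$, so their sum is zero.

(ii) Since $K(z;pb_1+qb_2)=-(p-q)^2b_1\cdot Kb_2-p^2b_1\cdot Kb_3-q^2b_2\cdot Kb_3$, (H1) holds. Each $N_{ij}(v):=m_{ij}(v^\perp)$ is a uniformly convex norm with $\nabla N_{ij}(t(\theta))=\xi_{ij}(\theta)$. In particular (H2) holds.

We claim that $\sum\xi_i(\theta_i)\ne0$ if the $t_i$ lie in a closed half plane. Say $t_2$ lies between $t_1$ and $t_3$. Each vector $\nabla N_{ij}(t_i)+\nabla N_{ij}(t_j)$ has a nonnegative product with $t_i$ and with $t_j$. These products are positive unless $t_i=-t_j$, in which case the vector is zero. Hence the three vectors have nonnegative products with $t_2$, not all zero. Their sum is $\sum\xi_i(\theta_i)$, which proves the claim.

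Now deform $K$ linearly to the kernel with $m_{ij}(k)=\frac12|k|$. For that kernel there is exactly one balanced node for each $\theta_1$. By the claim no angle can degenerate along the deformation, and the implicit function theorem gives (H4).
\end{proof}

Let $\cY_2$ consist of the constants $a_i$ and of the functions that take two of these values on complementary half planes. Let $\cY_3$ be the union of $\cY_2$ and all translates of the nodes in $\cC$. Both sets are compact in $X$, and invariant under translations and dilations.

For $Y\in\cY_3$, the mollification $Y^\eps:=Y*\varrho_\eps$ satisfies
\begin{equation}\label{recovery}
\frac{2\pi}\tau\en_\eps(Y^\eps)\wto\Psi(DY)\qquad\text{as }\eps\to0 .
\end{equation}
Indeed, for $\eps\ll|z|\ll1$ the integral of $K(z;[Y^\eps])$ over $x$ is asymptotically $|z\cdot n_i|K(z;b_i)$ per unit length of the $i$-th arm. The remaining $z$ and the potential contribute $O(1)$. Integration in $z$ and \eqref{op} give \eqref{recovery}.

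Given a balanced node, define a linear functional on matrices by $P(b_i\otimes k):=\nabla\gamma_i(n_i)\cdot k$. It is well defined because $\sum\nabla\gamma_i(n_i)=0$. By strict convexity,
\begin{equation}\label{calib}
P(M)\leq\Psi(M),\quad\text{with equality if and only if }M=\sum_is_i\,b_i\otimes n_i\text{ with }s_i\geq0 .
\end{equation}
Each angle $\theta_i(\phi)$ takes all values. So for every $Y\in\cY_3$ there is a node in $\cC$ whose functional $P$ satisfies $P(DY)=\Psi(DY)$. We say that $P$ \emph{calibrates} $Y$.

\begin{lem}\label{lem-unique}
Let $Y\in\cY_3$, and let $u\in BV_{\rm loc}(\bR^2;\Lambda)$ agree with $Y$ outside a ball $B$. Then $\Psi(Du)(\overline B)\geq\Psi(DY)(\overline B)$, with equality only if $u=Y$.
\end{lem}
\begin{proof}
The inequality follows from \eqref{calib} and $Du(\overline B)=DY(\overline B)$. In the case of equality, $Du=\sum b_i\otimes n_i\,\sigma_i$ on $\bR^2$ with nonnegative measures $\sigma_i$. Let $Q$ be the invertible linear map with $Qb_i=c_in_i$. Then $D(Qu)=\sum c_i\,n_i\otimes n_i\,\sigma_i$ is symmetric and nonnegative, so $Qu=\nabla h$ with $h$ convex. Likewise $QY=\nabla h_0$, and we may assume $h=h_0$ outside $B$.

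Since $h\leq h_0+C$, the slopes of $h$ lie in the convex hull of those of $h_0$. The only lattice points in the triangle $a_1a_2a_3$ are its vertices, so $u$ takes only values taken by $Y$. Thus $h$ is a maximum of affine functions with the same slopes as those forming $h_0$. Each of these slopes occurs outside $B$, and therefore $h=h_0$.
\end{proof}

In particular, every $Y_\phi$ minimizes the $\Gamma$-limit under compactly supported perturbations.

\subsection{The Peach-Koehler force}
For a node, put $Q_{ij}:=\xi_{ij}(\theta_i)+\xi_{ij}(\theta_j)$ and
\begin{equation}\label{force}
F_i:=\sum_{j\neq i}\frac{Q_{ij}\cdot t_j}{\sin(\theta_j-\theta_i)}
=\gamma_i'(\theta_i)+\sum_{j\neq i}\frac{m_{ij}(\theta_j)+m_{ij}(\theta_i)\cos(\theta_j-\theta_i)}{\sin(\theta_j-\theta_i)} .
\end{equation}
Up to normalization, $F_in_i/r$ is the force that the other two arms exert on the $i$-th arm at distance $r$; compare \cite{Lothe,ID}. We will derive this expression from the energy in Appendix \ref{appB}. Along $\cC$ we define
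\begin{equation}\label{V}
V(\phi):=-\frac{F_1(Y_\phi)}{q_1(\phi)} .
\end{equation}

\begin{lem}\label{lem-force}
\begin{enumerate}[(i)]
\item $V(\phi)=0$ if and only if $F_1=F_2=F_3=0$ at $Y_\phi$.
\item Either $V\equiv0$, or $V$ takes both signs.
\item In the case of Lemma \ref{lem-examples}\textup{(i)}, $\displaystyle V(\phi)=\frac{\nu\sin2\phi}{2-\nu+3\nu\cos2\phi}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $Q_{ij}\sin(\theta_j-\theta_i)=(Q_{ij}\cdot t_j)n_i-(Q_{ij}\cdot t_i)n_j$. Hence $\sum F_in_i=\sum_{i<j}Q_{ij}=\sum\xi_i(\theta_i)=0$, and $(F_i)$ is a multiple of $(c_i)$.

(ii) Write $\xi_i$ for $\xi_i(\theta_i(\phi))$, a dot for $\ud/\!\ud\phi$, and $v\times w=v^\perp\cdot w$. Differentiating the balance condition gives $\dot\xi_i=q_i\dot\theta_in_i=hc_in_i$, where $h=q_1/c_1>0$. By \eqref{force},
\[
hc_2c_3F_1=Q_{12}\times\dot\xi_2-Q_{13}\times\dot\xi_3 .
\]
Insert $\xi_{13}(\theta_1)=\xi_1-\xi_{12}(\theta_1)$ and $\dot\xi_2+\dot\xi_3=-\dot\xi_1$. The right-hand side becomes
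\[
-m_{12}(\theta_1)q_1\dot\theta_1+m_{12}(\theta_2)q_2\dot\theta_2-m_{13}(\theta_3)q_3\dot\theta_3-\xi_1\times\dot\xi_3 .
\]
Let $\langle f,g\rangle=\int_0^{2\pi}f(g+g'')\ud\theta$, a symmetric form. Then $\int_0^{2\pi}\xi_i\times\dot\xi_i\ud\phi=\langle\gamma_i,\gamma_i\rangle$. Since $\xi_2=-\xi_1-\xi_3$, we obtain
\[
\int_0^{2\pi}hc_2c_3F_1\ud\phi=\langle m_{12},\gamma_2-\gamma_1\rangle-\langle m_{13},\gamma_3\rangle-\tfrac12\big(\langle\gamma_2,\gamma_2\rangle-\langle\gamma_1,\gamma_1\rangle-\langle\gamma_3,\gamma_3\rangle\big).
\]
Substituting $\gamma_i=\sum_{j\neq i}m_{ij}$, all terms cancel. So $F_1$ has mean zero with respect to a positive weight.

(iii) With $\kappa=\frac\nu{1-\nu}$ we have $\gamma_1(\theta)=1+\kappa\sin^2\theta$, and $m_{1j}(\theta)=\frac12-\kappa\sin\theta\sin(\theta\mp\frac{2\pi}3)$ for $j=2,3$. Then \eqref{force} gives $F_1=\kappa\sin2\phi-\frac32\kappa\sin2\phi$. Finally $q_1=\frac{2-\nu+3\nu\cos2\phi}{2(1-\nu)}$.
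\end{proof}

\section{Closeness to a node persists at smaller scales}\label{sec4}
In this section $\cZ$ denotes any of the five sets $\{a_1\}$, $\{a_2\}$, $\{a_3\}$, $\cY_2$, $\cY_3$. We first show that a limit of minimizers that is close to $\cZ$ coincides near the origin with an element of $\cZ$.

\begin{lem}\label{lem-rigid}
There are $\delta,\rho\in(0,1)$ with the following property. Let $\eps_j\to0$, and let $u_j$ be $\eps_j$-minimizers in $B_1$ with $\dist(u_j,\cZ)\leq\delta$. Then a subsequence converges in $L^2(B_\rho)$ to an element of $\cZ$.
\end{lem}
\begin{proof}
Step 1. Let $u_j$ be $\eps_j$-minimizers in $B_1$ that are bounded in $X$. By Lemmas \ref{lem-glue} and \ref{lem-comp}, a subsequence has limits $(u,\mu,\lambda)$. Apply Lemma \ref{lem-glue} with $v=Y^{\eps_j}$ and divide by $\tau_j$. By \eqref{recovery},
\[
\int g\ud\mu\leq\int g\ud\Psi(DY)+C\int|\nabla g|\,\big(|u-Y|^2\ud x+\ud\lambda\big)\qquad\text{for all }Y\in\cY_3 .
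\]
Call $r$ \emph{good} if it is a Lebesgue point of $r\mapsto u(r\,\cdot)\in L^2(S^1)$, this restriction is the trace of $u$ from both sides, and $\lambda(\overline B_{r+h}\setminus B_r)=o(h)$. Almost every $r$ is good, because $\lambda$ is atomic. Let $g$ drop from $1$ to $0$ between the radii $r$ and $r+h$, and let $h\to0$. For good $r$ we get
\begin{equation}\label{cmp}
\Psi(Du)(B_r)\leq\mu(B_r)\leq\Psi(DY)(B_r)+C\int_{\partial B_r}|u-Y|^2\qquad\text{for all }Y\in\cY_3 .
\end{equation}

Step 2. Suppose that the lemma fails for $\delta=\rho=1/l$ and every $l$. Let $(u^l,\mu^l,\lambda^l)$ be limits of the corresponding sequences. We pass to subsequences in $l$ without saying so. Then $u^l\to Y_*\in\cZ$ in $L^2(B_1)$. Choose $r_1$, good for all $l$, such that $Y_*$ is a cone in $B_{r_1}$ and $u^l\to Y_*$ in $L^2(\partial B_{r_1})$. This cone has $0$, $2$ or $3$ rays. Let $P$ calibrate $Y_*$. Since $Du^l(B_{r_1})\to DY_*(B_{r_1})$, \eqref{cmp} shows that
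\[
\big(\Psi(Du^l)-P(Du^l)\big)(B_{r_1})\to0 .
\]
The three matrices $b_i\otimes n_i$ are linearly independent, so there is a linear functional $P'$ with $P'(b_i\otimes n_i)=|b_i|$. By \eqref{calib} and compactness of the unit sphere, for each $s>0$,
\[
|M|\leq P'(M)+s\Psi(M)+C_s\big(\Psi(M)-P(M)\big)\qquad\text{for all }M .
\]
It follows that $\limsup|Du^l|(B_{r_1})\leq|DY_*|(B_{r_1})=r_1\ell$. Here $\ell$ is the variation of $Y_*$ along $\partial B_r$, which is the same for all $r<r_1$.

Step 3. The variation of $u^l$ along $\partial B_r$, integrated over $r<r_1$, is at most $|Du^l|(B_{r_1})$. By lower semicontinuity and Fatou's lemma there is $r<r_1$, good for all $l$, such that $u^l\to Y_*$ in $L^1(\partial B_r)$ and the variations along $\partial B_r$ tend to $\ell$. Any lattice path from $a_{i-1}$ to $a_i$ other than the single step $b_i$ is longer than $|b_i|$ by a fixed amount. Hence for large $l$ the trace of $u^l$ on $\partial B_r$ has exactly the same jumps as that of $Y_*$, at nearby points.

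We claim that some $Y\in\cZ$ has the same trace as $u^l$. This is clear for $0$ or $2$ jumps. For three jumps at points $p_i$, consider the function $x\mapsto\sum_i\gamma_i((p_i-x)^\perp)$. When $p_i=rt_i$, it has a critical point at $0$ with Hessian $r^{-1}\sum q_i\,n_i\otimes n_i>0$. So for large $l$ it has a critical point near $0$. The rays from this point through the $p_i$ form a translate of a balanced node close to $\cC$, hence of a node in $\cC$. This proves the claim.

Now \eqref{cmp} and Lemma \ref{lem-unique} give $u^l=Y$ and $\mu^l=\Psi(DY)$ in $B_r$. In particular $\mu^l$ has no atoms there, so $\lambda^l=0$ in $B_r$. Thus the $l$-th sequence has a subsequence converging to $Y$ in $L^2(B_{r/2})$. For large $l$ this contradicts its choice.
\end{proof}

From now on $\delta$ is fixed so that Lemma \ref{lem-rigid} holds for all five choices of $\cZ$.

\begin{prop}\label{prop-persist}
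For every $\eta>0$ there is $L=L(\eta)$ with the following property. If $u$ is a minimizer in $B_R(x)$ and $\dist(u_{x,R},\cZ)\leq\delta$, then
\[
\dist(u_{x,r},\cZ)\leq\eta\qquad\text{for }L\leq r\leq R/L .
\]
\end{prop}
\begin{proof}
Let $u_j$ be as in Lemma \ref{lem-rigid}, with limit $Y\in\cZ$. By \eqref{tail}, $\limsup_j\|(u_j-Y)(\vartheta\,\cdot)\|^2\leq C_0\vartheta$, locally uniformly in $\vartheta\in(0,1]$. The constant $C_0$ is independent of the sequence, and $Y(\vartheta\,\cdot)\in\cZ$. Arguing by contradiction, we find for each $\vartheta_1>0$ a radius $r_0(\vartheta_1)$ such that
\[
\dist(u_{x,r},\cZ)\leq\delta,\quad r_0(\vartheta_1)\leq r\leq R\quad\Longrightarrow\quad\dist(u_{x,\vartheta r},\cZ)^2\leq2C_0\vartheta\ \text{ for }\vartheta\in[\vartheta_1,1].
\]
Fix $\vartheta_0\in(0,1)$ with $2C_0\vartheta_0\leq\delta^2$. By induction, the distance is at most $\delta$ at all scales $\vartheta_0^kR\geq r_0(\vartheta_0)$. Choose $\vartheta_2\in(0,1)$ with $2C_0\vartheta_2\leq\eta^2$. At those of these scales that exceed $r_0(\vartheta_0\vartheta_2)$, apply the implication with $\vartheta\in[\vartheta_0\vartheta_2,\vartheta_2]$. This covers all $r\in[L,R/L]$ if $L$ is large.
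\end{proof}

\section{Nodes twist and select their orientation}\label{sec5}
\subsection{The configurational stress}
For a compactly supported continuous matrix field $\Xi$, let $\overline\Xi(x,y)=\int_0^1\Xi(y+sz)\ud s$. Define the stress $\bT=\bT_\eps(u)$ by
\begin{equation}\label{stress}
\int\bT:\Xi=\frac14\iint\Big(2\tr\Xi(x)\,K(z;[u])+(\overline\Xi z)\cdot\nabla_zK(z;[u])\Big)+\frac1\eps\int W(u)\tr\Xi .
\end{equation}
Let $U$ be a bounded neighborhood of the support of $\Xi$. For $y\notin U$, the substitution $p=y+sz$ gives
\begin{equation}\label{far}
\int|\overline\Xi(x,y)||z|^{-3}\ud x\leq\int|\Xi(p)||p-y|^{-3}\ud p\leq C\omega(y).
\end{equation}
So the pairs with $x,y\notin U$ contribute to \eqref{stress} a bounded quadratic form on $X$. The remaining terms are bounded by $C\sup|\Xi|\int_U\en_\eps(u)$. Thus $\bT$ is a Radon measure.

For $\Xi=\nabla Z$, \eqref{stress} is the derivative at $s=0$ of the energy of $u\circ(\mathrm{id}+sZ)^{-1}$. Hence $\operatorname{div}\bT=0$ in any ball where $u$ is an $\eps$-minimizer. In such a ball there is an $\bR^2$-valued potential $\Pi\in BV_{\rm loc}$ with
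\[
\partial_v\Pi=-\bT v^\perp\qquad\text{for all }v\in\bR^2 .
\]
If $\Pi$ is the potential of a minimizer $u$, then $\Pi_{x,r}$ is the potential of the $\frac1r$-minimizer $u_{x,r}$.

The next lemma identifies the stress to order $\tau$ on the arms, and to order one between them. Inside the open sectors, formula \eqref{stress} also defines the stress $\bT_Y$ of a sharp node $Y$.

\begin{lem}\label{lem-stress}
Let $\eps_j\to0$, and let $u_j$ be $\eps_j$-minimizers in balls that exhaust $\bR^2$. Suppose $u_j\to Y\in\cC$ in $X$. Then $\bT_j=\bT_{\eps_j}(u_j)$ satisfies:
\begin{enumerate}[(i)]
\item $\frac{2\pi}{\tau_j}\bT_j\wto\sum_i\xi_i(\theta_i)\otimes t_i\;\cH^1|_{\bR_+t_i}$ in $\bR^2$.
\item $\bT_j\wto\bT_Y$ in each open sector $S_i$.
\item There are vectors $f_i$ such that $\bT_Y(rd)d^\perp=f_i/r$ for all unit vectors $d\in S_i$ and all $r>0$, and
\[
2\pi(f_i-f_{i-1})=-\xi_i(\theta_i)+F_in_i .
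\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) Lemma \ref{lem-glue} with $v=Y^{\eps_j}$, \eqref{recovery} and Lemma \ref{lem-comp} give $\frac{2\pi}{\tau_j}\en_{\eps_j}(u_j)\wto\Psi(DY)$. Let $H$ be any smooth, even, symmetric kernel of degree $-3$, with symbol $A^H$, and let $\beta\in\bR$. For small $|s|$ the pair $K+sH$, $(1+s\beta)W$ satisfies (H1)--(H3), so Lemma \ref{lem-comp} applies to its energy. Both sides of the resulting lower bound are affine in $s$, and they agree at $s=0$. Using both signs of $s$, we conclude that
\[
\frac{2\pi}{\tau_j}\Big(\frac14\int H(z;[u_j])\ud y+\frac\beta{\eps_j}W(u_j)\Big)\wto\sum_ib_i\cdot A^H(n_i)b_i\;\cH^1|_{\bR_+t_i}.
\]
In \eqref{stress}, the pairs with $|z|>h$ contribute $O(1)$ for each fixed $h>0$. So $\overline\Xi$ may be replaced by $\Xi(x)$ with an error $o(\tau_j)$. The entry $(a,b)$ of $\bT_j$ then corresponds to $H=2\delta_{ab}K+z_b\partial_aK$. Its symbol is $\delta_{ab}A-k_a\partial_bA$, as one sees by differentiating at $N=I$ the symbol $\det N\,A(N^{-T}k)$ of the kernel $(\det N)^2K(Nz)$. Finally, $\gamma_i(n_i)I-n_i\otimes\nabla\gamma_i(n_i)=\xi_i(\theta_i)\otimes t_i$.

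(ii) Let $U\Subset S_i$. For a small fixed $s$ and large $j$ we have $\|(u_j)_{x,s}-a_i\|\leq\delta$ for all $x\in U$. By Proposition \ref{prop-persist} there is a fixed $L$ such that the mean $\bar u$ of $u_j$ over $B=B_{L\eps_j}(x)$ has $a_i$ as its nearest lattice point. Thus $|\bar u-a_i|\leq|u_j-\bar u|+\dist(u_j,\Lambda)$, and
\[
\int_B|u_j-a_i|^2\leq C\int_B\big(|u_j-\bar u|^2+W(u_j)\big)\leq C\eps_j\int_B\en_{\eps_j}(u_j).
\]
Covering $U$ by such balls gives $\int_U|u_j-a_i|^2\leq C\eps_j\tau_j$.

Now apply Lemma \ref{lem-glue} with $v=Y$ and $\chi$ supported in $U$. All error terms tend to zero, so
\[
\limsup_j\int g\,\en_{\eps_j}(u_j)\leq\frac14\iint g(x)K(z;[Y])<\infty .
\]
By lower semicontinuity, $\eps_j^{-1}\int gW(u_j)\to0$, and $\chi(x)K(z)^{1/2}[u_j]\to\chi(x)K(z)^{1/2}[Y]$ strongly in $L^2(\bR^2\times\bR^2)$. Together with \eqref{far} and the convergence in $X$, this allows us to pass to the limit in \eqref{stress}.

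(iii) This is proved in Appendix \ref{appB}.
\end{proof}

\subsection{The equation for the orientation}
\begin{prop}\label{prop-ode}
For every $\eta>0$ there are $\eta'>0$ and $L$ with the following property. Let $L\leq r_1<r_2\leq\infty$, let $u$ be a minimizer in $B_{Lr_2}(x)$, and suppose $\dist(u_{x,r},\cC)\leq\eta'$ for $r_1/4\leq r\leq4r_2$. Then there is a Lipschitz function $\phi$ of $\sigma=\log\log r$ such that, for $r_1\leq r\leq r_2$,
\[
\|u_{x,r}-Y_{\phi(\sigma)}\|\leq\eta\qquad\text{and}\qquad\Big|\frac{\ud\phi}{\ud\sigma}-V(\phi)\Big|\leq\eta\quad\text{a.e.}
\]
\end{prop}
\begin{proof}
We write $o(1)$ for quantities that tend to zero, uniformly in $u$ and $k$, as $\eta'\to0$ and $L\to\infty$. Let $Y_{\phi_k}$ be a nearest element of $\cC$ to $u_{x,2^k}$. For $i=1,3$, let $\beta_{i,\phi}$ be a smooth probability density with compact support in the sector $S_i$ of $Y_\phi$, depending smoothly and periodically on $\phi$. Define
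\[
G_k:=\frac{2\pi}{\log2}\int\Pi_{x,2^k}\,(\beta_{1,\phi_k}-\beta_{3,\phi_k}).
\]
This measures the force transmitted along the first arm at distance $2^k$. We claim that, with $\xi_1$, $F_1$ and $n_1$ evaluated at $Y_{\phi_k}$,
\begin{equation}\label{two}
G_k=k\big(\xi_1+o(1)\big),\qquad G_{k+1}-G_k=\xi_1-F_1n_1+o(1).
\end{equation}

By compactness it suffices to check this along sequences for which $k\to\infty$ and $u_{x,2^k}\to Y_\phi$. Then $\phi_k$ and $\phi_{k+1}$ tend to $\phi$, and Lemma \ref{lem-stress} applies with $\tau=k\log2$. By part (i), $\frac{2\pi}\tau\Pi_{x,2^k}$ converges modulo constants to a function that is constant in each sector and jumps by $\xi_i$ across the $i$-th arm. This gives the first formula. By parts (ii) and (iii), in the sector $S_i$ the function $\Pi_{x,2^k}$ converges modulo constants to a function with radial derivative $-f_i/r$. So its average against $\beta_{i,\phi}$ changes by $-f_i\log2+o(1)$ from the scale $2^k$ to the scale $2^{k+1}$. This gives the second formula.

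Let $p_k=G_k/k$. The terms $\xi_1$ in \eqref{two} cancel in the difference
\[
p_{k+1}-p_k=\frac{G_{k+1}-G_k-p_k}{k+1}=\frac{-F_1n_1+o(1)}{k+1}.
\]
By \eqref{tension}, $\theta\mapsto\xi_1(\theta)$ is an embedding of the circle. Let $\Theta$ be a smooth left inverse, defined near its image. Then $D\Theta(\xi_1)\,n=1/q_1$. Hence $\tilde\phi_k:=\Theta(p_k)$ satisfies
\[
\tilde\phi_k=\phi_k+o(1),\qquad\tilde\phi_{k+1}-\tilde\phi_k=\big(V(\tilde\phi_k)+o(1)\big)\log\frac{k+1}k .
\]
It remains to lift $\tilde\phi_k$ to $\bR$ and interpolate linearly in $\sigma$.
\end{proof}

\subsection{Conclusion}
We can now prove the main results. The first describes a minimizer at all scales between the core and the size of the sample.

\begin{thm}\label{thm-twist}
Assume \textup{(H1)--(H4)}. Let $\phi_0\in\bR$ and $R_j\to\infty$. There are minimizers $u_j$ in $B_{R_j}$ with $u_j(R_j\,\cdot)\to Y_{\phi_0}$ in $X$. For every sequence of such minimizers there are points $x_j$ with the following properties.
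\begin{enumerate}[(i)]
\item Let $\Phi$ solve $\Phi'=V(\Phi)$ with $\Phi(0)=\phi_0$. Then for every $\alpha\in(0,1)$,
\[
u_j(x_j+R_j^\alpha\,\cdot)\to Y_{\Phi(\log\alpha)}\quad\text{in }X .
\]
\item A subsequence of $u_j(x_j+\cdot)$ converges in $X$ to a bounded entire minimizer $u\in C^1(\bR^2)$, and $\dist(u(r\,\cdot),\cC)\to0$ as $r\to\infty$.
\item If $\phi_-<\phi_0<\phi_+$ and $V(\phi_-)<0<V(\phi_+)$, then every blow-down of $u$ has the form $Y_\phi$ with $\phi\in[\phi_-,\phi_+]$.
\end{enumerate}
\end{thm}
\begin{proof}
Step 1. Existence of $u_j$. Let $Y=Y_{\phi_0}$ and $\eps=1/R_j$. By the direct method there is a function $w_j$ that minimizes $\int(\en_\eps(w)-\en_\eps(Y^\eps))$ among functions equal to $Y^\eps$ outside $B_1$. For $x\notin B_2$ the two densities differ only through points $y\in B_1$. Hence
\[
\int_{B_2}\en_\eps(w_j)\leq\int_{B_2}\en_\eps(Y^\eps)+C .
\]
Let $(w,\mu,\lambda)$ be a limit given by Lemma \ref{lem-comp} in $B_2$. Then $w=Y$ outside $B_1$, and $\Psi(Dw)(B_2)\leq\mu(B_2)\leq\Psi(DY)(B_2)$. By Lemma \ref{lem-unique}, $w=Y$ and $\mu=\Psi(DY)$, so $\lambda=0$. Thus $w_j\to Y$ in $X$, and we take $u_j=w_j(\cdot/R_j)$.

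Step 2. Choice of the center. Now let $u_j$ be any sequence as in the statement. Let $\bar a$ be the barycenter of the triangle $a_1a_2a_3$. Fix $\eta_0$ so small that $\dist(w,\cY_2)\leq\eta_0$ implies $\int w\varrho\neq\bar a$, and let $L_0=L(\eta_0)$ be given by Proposition \ref{prop-persist}.

For a small fixed $s$ and large $j$, we have $\dist((u_j)_{x,sR_j},\cY_2)\leq\delta$ whenever $|x|=R_j/2$. By Proposition \ref{prop-persist}, $u_j*\varrho_r$ does not take the value $\bar a$ on this circle for $L_0\leq r\leq sR_j/L_0$. For the largest of these $r$ it is uniformly close there to $Y*\varrho_r$, which winds once around $\bar a$. By homotopy invariance of the degree there is $x_j\in B_{R_j/2}$ with $(u_j*\varrho_{L_0})(x_j)=\bar a$. In particular,
\begin{equation}\label{center}
\dist\big((u_j)_{x_j,L_0},\cY_2\big)>\eta_0 .
\end{equation}

Step 3. We have $\dist((u_j)_{x,R_j/4},\cY_3)\to0$ uniformly in $x\in B_{3R_j/4}$. So Proposition \ref{prop-persist} applies with $\cZ=\cY_3$ at all these points. We claim that for every $\eta'>0$ there is $L$ such that
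\begin{equation}\label{all}
\dist\big((u_j)_{x_j,r},\cC\big)\leq\eta'\qquad\text{for }L\leq r\leq R_j/L .
\end{equation}
Otherwise, along a subsequence, there are $r_j\to\infty$ with $r_j/R_j\to0$ such that $(u_j)_{x_j,r_j}$ converges to some $Y_*\in\cY_3\setminus\cC$. Since $Y_*$ has no vertex at the origin, $\dist(Y_*(\vartheta\,\cdot),\cY_2)<\delta$ for small $\vartheta$. Then Proposition \ref{prop-persist} with $\cZ=\cY_2$ contradicts \eqref{center}. This proves the claim.

Given $\eta>0$, we can therefore apply Proposition \ref{prop-ode} on $[L,R_j/L]$, for some $L$ depending on $\eta$. Call the resulting function $\phi_j$. Every limit of $(u_j)_{x_j,R_j/L}$ is a translate of $Y_{\phi_0}$. So for small $\eta$ and large $j$, the value of $\phi_j$ at the largest scale is as close to $\phi_0$ as we wish. We have $\log\log(R_j/L)-\log\log R_j^\alpha\to-\log\alpha$. Hence (i) follows from Gronwall's inequality, letting first $j\to\infty$ and then $\eta\to0$.

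In the situation of (iii), take $\eta<\min|V(\phi_\pm)|$. Then $\phi_j$ cannot leave $[\phi_-,\phi_+]$ as $r$ decreases. Thus
\begin{equation}\label{trap}
\dist\big((u_j)_{x_j,r},\{Y_\phi:\phi_-\leq\phi\leq\phi_+\}\big)\leq\eta\qquad\text{for }L\leq r\leq R_j/L\text{ and large }j .
\end{equation}

Step 4. Let $v_j=u_j(x_j+\cdot)$. By \eqref{all}, $\|v_j(r\,\cdot)\|\leq C$ for each large fixed $r$ and all large $j$. This gives $\int_{|y|>r}|v_j|^2\omega\leq C/r$. By Lemma \ref{lem-glue}, it also gives a bound in $H^{1/2}_{\rm loc}$. So a subsequence converges in $X$ to some $u\in H^{1/2}_{\rm loc}$.

For $\psi\in C_c^\infty$, the change of energy under $v\mapsto v+\psi$ equals
\[
\int\Big(v\cdot\cA\psi+\tfrac12\psi\cdot\cA\psi+W(v+\psi)-W(v)\Big),
\]
which is continuous in $v\in X$. By density, $u$ is an entire minimizer. It inherits \eqref{all} and \eqref{trap}, which gives (iii) and the asymptotic statement in (ii).

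Finally, by the beginning of Step 3, $\|u_{x,L_0}\|$ is bounded uniformly in $x\in\bR^2$. The operator $\cA$ is elliptic of order one, its kernel is smooth away from the origin, and $\nabla W$ is Lipschitz. Interior estimates for \eqref{PN} then bound $u$ on unit balls successively in $H^1$, in $W^{1,p}$ for $p<\infty$, and in $C^{1,1/2}$, uniformly in the center.
\end{proof}

The second result says that Herring's condition is not sufficient for a node to occur at infinity. The long-range force must vanish as well.

\begin{thm}\label{thm-select}
Assume \textup{(H1)--(H4)}. Let $u$ be an entire minimizer that has a blow-down in $\cC$. Then $\dist(u(r\,\cdot),\cC)\to0$ as $r\to\infty$, and every blow-down of $u$ satisfies $F_1=F_2=F_3=0$. If the zeros of $V$ are isolated, then $u(r\,\cdot)$ converges in $X$ as $r\to\infty$.
\end{thm}
\begin{proof}
By Proposition \ref{prop-persist}, $\dist(u_{0,r},\cY_3)\to0$. Suppose some blow-down is not in $\cC$. As in Step 3 above, $\dist(u_{0,r},\cY_2)\leq\delta$ along a sequence $r\to\infty$. Then $\dist(u_{0,r},\cY_2)\to0$ by Proposition \ref{prop-persist}, contrary to the hypothesis. So $\dist(u_{0,r},\cC)\to0$.

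Suppose that $Y_{\phi_1}$ is a blow-down with $V(\phi_1)>0$; the other sign is treated in the same way. Choose an open interval $I\ni\phi_1$ on which $V\geq V(\phi_1)/2$. By Lemma \ref{lem-force}(ii) there is $\phi_2$ with $V(\phi_2)<0$. Apply Proposition \ref{prop-ode} with $r_2=\infty$ and small $\eta$. The function $\phi(\sigma)$ cannot cross $\phi_2+2\pi\mathbb Z$ upwards, and it increases at a definite rate while it lies in $I+2\pi\mathbb Z$. So it eventually stays outside $I+2\pi\mathbb Z$. For small $\eta$ this contradicts the choice of $\phi_1$.

Thus $V$ vanishes at every blow-down, and Lemma \ref{lem-force}(i) applies. The last assertion holds because $r\mapsto u_{0,r}$ is continuous in $X$, so that the set of blow-downs is connected.
\end{proof}

For the Lam\'e system everything is explicit.

\begin{thm}\label{thm-iso}
Let $\cA$ be given by \eqref{iso} with $\nu\in(-1,\frac12)$. Let $\Lambda$ and $Y_\phi$ be the hexagonal lattice and the nodes of Lemma \ref{lem-examples}\textup{(i)}, and let $W$ satisfy \textup{(H3)}.
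\begin{enumerate}[(i)]
\item System \eqref{PN} has a bounded entire minimizer $u$ with $\dist(u(r\,\cdot),\cC)\to0$ as $r\to\infty$. It can be chosen so that $u(r\,\cdot)\to Y_0$ if $\nu>0$, and $u(r\,\cdot)\to Y_{\pi/2}$ if $\nu<0$. In fact every limit in Theorem \ref{thm-twist}\textup{(ii)} has this behavior, provided $|\phi_0|<\frac\pi2$ for $\nu>0$, or $0<\phi_0<\pi$ for $\nu<0$.
\item If $\sin2\phi_0\neq0$, the orientation $\phi=\Phi(\log\alpha)$ at scale $R_j^\alpha$ lies in the same quadrant as $\phi_0$ and is given by \eqref{law}.
\item If $\nu\neq0$ and an entire minimizer $u$ has $Y_\phi$ as a blow-down, then $\sin2\phi=0$ and $u(r\,\cdot)\to Y_\phi$ as $r\to\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem-force}(iii), for $\nu\neq0$ the function $V$ has the sign of $\nu\sin2\phi$. So (iii) follows from Theorem \ref{thm-select}. For (i), combine this with Theorem \ref{thm-twist}(ii) and (iii). Take $\phi_\pm$ close to the ends of the stated range of $\phi_0$; then $[\phi_-,\phi_+]$ contains only one zero of $V$. For (ii), note that
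\[
V(\phi)\,\frac{\ud}{\ud\phi}\log\frac{|\sin\phi|^{1+\nu}}{|\cos\phi|^{1-2\nu}}=\nu . \qedhere
\]
\end{proof}

\begin{rem}
Since $\gamma_1(\phi)=1+\frac\nu{1-\nu}\sin^2\phi$, the node selected in Theorem \ref{thm-iso}(i) has the least energy per unit length in $\cC$. The selection is very slow. For $\nu>0$ and small angles, \eqref{law} reads $\phi\approx\phi_0(\log r/\log R)^{\nu/(1+\nu)}$.
\end{rem}

\begin{rem}\label{rem-open}
We do not decide whether the other force-free orientation, the edge node when $\nu>0$, is the blow-down of an entire minimizer. We do not prove uniqueness of the blow-down when $V\equiv0$, which includes $\nu=0$. Nor do we classify minimizers with more than three arms. So the characterization asked for in \cite{DG} is not complete.
\end{rem}

\appendix
\section{The comparison inequality}\label{appA}
\begin{proof}[Proof of Lemma \ref{lem-glue}]
We switch from $u$ to $v$ across a level set of $g$, and average over the level. For $s\in\bR/\mathbb Z$ let
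\[
\zeta_s(x):=\eps^{-1}\big|(s,s+\eps)\cap(0,g(x))\big|,
\]
where the intervals are taken in $\bR/\mathbb Z$. This is a Lipschitz, nondecreasing function of $g(x)$, with values in $[0,1]$, and it vanishes where $g=0$. Writing $\mathbb E$ for the average over $s$, we have
\[
\mathbb E\zeta=g,\qquad\mathbb E\,\zeta(1-\zeta)\leq2\eps,\qquad\mathbb E|[\zeta]|=|[g]|,\qquad\mathbb E[\zeta]^2\leq|[g]|\min\{1,|[g]|/\eps\}.
\]
The competitor $w=u+\zeta f$ satisfies $[w]=(1-\zeta(x))[u]+\zeta(x)[v]+f(y)[\zeta]$. By convexity of $K(z;\cdot)$ and the bound on $D^2W$,
\begin{align*}
K(z;[w])&\leq(1-\zeta(x))K(z;[u])+\zeta(x)K(z;[v])\\
&\qquad+C|z|^{-3}\Big((|[u]|+|[v]|)\,|f(y)|\,|[\zeta]|+|f(y)|^2[\zeta]^2\Big),\\
W(w)&\leq(1-\zeta)W(u)+\zeta W(v)+C\zeta(1-\zeta)|f|^2 .
\end{align*}
Use the minimality of $u$ and average over $s$. The main terms give $\int g(\en_\eps(v)-\en_\eps(u))$, and there are three error terms.

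The error from the potential is at most $C_\chi\|f\|^2$. For the mixed term, use $|[g]|\leq(\chi(x)+\chi(y))|[\chi]|$, the Cauchy-Schwarz inequality, and $\int[\chi]^2|z|^{-3}\ud x\leq C_\chi\omega(y)$. This yields the last term in the lemma. For the quadratic term, split the integral at $|z|=\eps$ and $|z|=1$, and use $|[g]|\leq|\nabla g(y)||z|+C_\chi|z|^2$. We obtain
\[
\int|[g]|\min\{1,|[g]|/\eps\}\,|z|^{-3}\ud x\leq C\tau|\nabla g(y)|+C_\chi\omega(y),
\]
which completes the proof.
\end{proof}

\section{The stress of a sharp node}\label{appB}
\begin{proof}[Proof of Lemma \ref{lem-stress}\textup{(iii)}]
Step 1. Let $k_i(z)=-b_i\cdot K(z)b_{i+1}$. Then $K(z;[Y])=\sum_ik_i(z)|[\mathbf 1_{S_i}]|$. So $\bT_Y$ is the sum of the stresses of three scalar wedges, and it is homogeneous of degree $-1$.

Consider one wedge $S$ with arms $t=t(\theta)$ and $t'=t(\theta')$, normals $n$ and $n'$, and opening $\alpha=\theta'-\theta\in(0,\pi)$. Let $k$ be its kernel and $m$ the symbol of $k$. Let $d\notin\partial S$ be a unit vector. In \eqref{stress}, substitute $x=p+se$ and $y=p-s'e$, with $e\in S^1$ and $s,s'>0$. This gives
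\[
f:=\bT(d)d^\perp=\frac14\int_{S^1}\Big(2k\,g\,d^\perp+\beta\,(e\cdot d^\perp)\nabla k\Big)\ud e,
\]
where
\[
g(e)=\int_0^\infty\frac{|\mathbf 1_S(d+se)-\mathbf 1_S(d)|}{s^2}\ud s,\qquad
\beta(e)=\int_0^\infty\!\!\int_0^\infty\frac{|\mathbf 1_S(d+se)-\mathbf 1_S(d-s'e)|}{(s+s')^3}\ud s\ud s' .
\]
Since $S$ is convex,
\[
\beta(e)=\tfrac12\big(g(e)+g(-e)\big)-\frac{\mathbf 1_S(d)}{\ell(e)},
\]
where $\ell(e)$ is the length of the chord of $S$ through $d$ in the direction $e$. We will use twice that $\int_{S^1}\nabla h\ud e=0$ for Lipschitz functions $h$ that are homogeneous of degree $-1$. This holds because $\nabla h=\partial_\theta(h\,e^\perp)$ on $S^1$.

Step 2. The terms containing $g$. The function $g$ extends to a continuous, piecewise linear, $1$-homogeneous function. It is an alternating sum of the reciprocals of the times at which the ray $d+se$ crosses the arms. These reciprocals are $-e\cdot n/d\cdot n$ and $-e\cdot n'/d\cdot n'$. Hence $\nabla g(e)\cdot d=-|\mathbf 1_S(e)-\mathbf 1_S(d)|$. Since $(e\cdot d^\perp)\nabla k$ is even, taking $h(z)=g(z)k(z)\,z\cdot d^\perp$ shows that these terms equal
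\[
\frac14\int_{S^1}k\,\big(g\,d^\perp-(e\cdot d^\perp)\nabla g\big)\ud e=\frac14\int_{S^1}k\,(\nabla g\cdot d)\,e^\perp\ud e .
\]
Put $v=\int_{S^1\cap S}k\,e\ud e$. As $\int_{S^1}k\,e\ud e=0$, the last expression is $-\frac14v^\perp$ for $d\notin S$, and $\frac14v^\perp$ for $d\in S$.

Step 3. The term containing $\ell$, for $d\in S$. The chord is finite only for $\pm e\in J$, where $J$ is the arc from $t'$ to $-t$. On $J$,
\[
\ell(e)=\frac{(e\cdot d^\perp)\sin\alpha}{(e\cdot n)(e\cdot n')}.
\]
Put $w=\int_Jk\,e\ud e$, and take $h(z)=k(z)(z\cdot n)(z\cdot n')$ on the cone over $J$ and $h=0$ elsewhere. The term equals
\[
-\frac1{2\sin\alpha}\int_J(e\cdot n)(e\cdot n')\nabla k\ud e=\frac{(w\cdot n')n+(w\cdot n)n'}{2\sin\alpha}.
\]
So $f$ takes one value $f_{\rm in}$ inside $S$, and one value $f_{\rm out}$ outside.

Step 4. By \eqref{op}, $\nabla m(n)=\pi(w+v)$ and $\nabla m(n')=\pi(w-v)$. Thus
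\[
\xi[m](\theta)=-\pi(v+w)^\perp,\qquad\xi[m](\theta')=\pi(v-w)^\perp,\qquad Q:=\xi[m](\theta)+\xi[m](\theta')=-2\pi w^\perp .
\]
Using $w^\perp\sin\alpha=(w\cdot n)n'-(w\cdot n')n$, we obtain
\[
2\pi(f_{\rm in}-f_{\rm out})=-\xi[m](\theta)+\frac{Q\cdot t'}{\sin\alpha}\,n=\xi[m](\theta')+\frac{Q\cdot t}{\sin\alpha}\,n' .
\]
When $d$ crosses the $i$-th arm from $S_{i-1}$ to $S_i$, it enters the wedge $S_i$, leaves the wedge $S_{i-1}$, and stays outside the third wedge. Use the first expression for $S_i$, where $m=m_{i,i+1}$, and the second for $S_{i-1}$, where $m=m_{i-1,i}$. By \eqref{force}, their difference is $-\xi_i(\theta_i)+F_in_i$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABS} G. Alberti, G. Bouchitt\'e and P. Seppecher, Phase transition with the line-tension effect, Arch. Ration. Mech. Anal. 144 (1998).
\bibitem{AFG} N. D. Alikakos, G. Fusco and Z. Geng, On the planar four-junction solution to a vector-valued Allen-Cahn system, arXiv:2611.20042.
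\bibitem{AG} N. D. Alikakos and Z. Geng, On the triple junction problem on the plane without symmetry hypotheses, arXiv:2210.17134.
\bibitem{BGS} L. Bronsard, C. Gui and M. Schatzman, A three-layered minimizer in $\bR^2$ for a variational problem with a symmetric three-well potential, Comm. Pure Appl. Math. 49 (1996).
\bibitem{CS} X. Cabr\'e and J. Sol\`a-Morales, Layer solutions in a half-space for boundary reactions, Comm. Pure Appl. Math. 58 (2005).
\bibitem{CSV} E. Cinti, J. Serra and E. Valdinoci, Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces, J. Differential Geom. 112 (2019).
\bibitem{CGM} S. Conti, A. Garroni and S. M\"uller, Singular kernels, multiscale decomposition of microstructure, and dislocation models, Arch. Ration. Mech. Anal. 199 (2011). Numbering as in arXiv:1003.1917.
\bibitem{DG} H. Dong and Y. Gao, Existence and uniqueness of bounded stable solutions to the Peierls-Nabarro model for curved dislocations, arXiv:2003.12782.
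\bibitem{FS} A. Figalli and J. Serra, On stable solutions for boundary reactions: a De Giorgi-type result in dimension $4+1$, Invent. Math. 219 (2020).
\bibitem{GaMi} T. Gabard and V. Millot, Fractional multi-phase transitions and nonlocal minimal partitions, arXiv:2506.20226.
\bibitem{GLL} Y. Gao, J.-G. Liu and Z. Liu, Existence and rigidity of the Peierls-Nabarro model for dislocations in high dimensions, arXiv:2006.08107.
\bibitem{GS} Y. Gao and J. M. Scott, Existence and uniqueness of solutions to the Peierls-Nabarro model in anisotropic media, arXiv:2304.01268.
\bibitem{GM} A. Garroni and S. M\"uller, A variational model for dislocations in the line tension limit, Arch. Ration. Mech. Anal. 181 (2006).
\bibitem{Geng1} Z. Geng, Uniqueness of the blow-down limit for triple junction problem, arXiv:2404.02859.
\bibitem{Geng2} Z. Geng, Classification of minimizing solutions to a two-dimensional Allen-Cahn system, arXiv:2607.19671.
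\bibitem{Gui} C. Gui, Hamiltonian identities for elliptic partial differential equations, J. Funct. Anal. 254 (2008).
\bibitem{HL} J. P. Hirth and J. Lothe, Theory of Dislocations, 2nd ed., Wiley, 1982.
\bibitem{ID} V. L. Indenbom and G. N. Dubnova, Interaction of dislocations at nodes and equilibrium of dislocations, Sov. Phys. Solid State 9 (1967).
\bibitem{KCO} M. Koslowski, A. M. Cuiti\~no and M. Ortiz, A phase-field theory of dislocation dynamics, strain hardening and hysteresis in ductile single crystals, J. Mech. Phys. Solids 50 (2002).
\bibitem{LM} G. Lawlor and F. Morgan, Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms, Pacific J. Math. 166 (1994).
\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, part 1, Rev. Mat. Iberoamericana 1 (1985).
\bibitem{Lothe} J. Lothe, Dislocation bends in anisotropic media, Philos. Mag. 15 (1967).
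\bibitem{SS} \'E. Sandier and P. Sternberg, Allen-Cahn solutions with triple junction structure at infinity, arXiv:2305.13474.
\bibitem{quad} An entire minimizing quadruple junction solution for a 3D Allen-Cahn system, preprint, arXiv:2612.34072.
\bibitem{dim8} The fractional De Giorgi conjecture in dimension eight for $1/2\leq s<1$, preprint, arXiv:2612.31096.
\end{thebibliography}

\end{document}
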